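\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\DD}{\mathbb D}

\title[The first Neumann eigenvalue of polygons]{The regular $N$-gon
maximizes the first positive Neumann eigenvalue: a short proof for $N\ge33$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Write $\Phi(P)$ for the area of $P$ times its first positive Neumann
eigenvalue. Luo and Xie, and independently Wang, proved for all $N\ge3$
that only the regular $N$-gon maximizes $\Phi$ among simple polygons with
at most $N$ sides. We give a short proof for $N\ge33$. It treats convex
and nonconvex polygons together and needs no computer. The cases
$3\le N\le32$ are not obtained.
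\end{abstract}
\maketitle

\section{Introduction}
For a bounded Lipschitz domain $\Omega\subset\mathbb C$, put
\[
 \mu_1(\Omega)=\min_{\substack{0\ne u\in H^1(\Omega)\\ \int_\Omega u=0}}
 \frac{\int_\Omega|\nabla u|^2}{\int_\Omega|u|^2},\qquad
 \Phi(\Omega)=|\Omega|\mu_1(\Omega).
\]
Similarities preserve $\Phi$, and the disk maximizes it by the theorems of
Szeg\H{o} \cite{Sz} and Weinberger \cite{Wb}. We write $R_N$ for a regular
$N$-gon.

\begin{theorem}\label{main}
Let $N\ge33$. A simple polygon $P$ with at most $N$ sides satisfies
$\Phi(P)\le\Phi(R_N)$, with equality only if $P$ is similar to $R_N$.
In particular, $\Phi(R_{N-1})<\Phi(R_N)$.
\end{theorem}

This falls short of the theorem of Luo and Xie \cite{LX}, which makes the
same assertions for $N\ge3$. \emph{We do not prove the cases
$3\le N\le32$}, and we claim a simplification only for $N\ge33$.

Laugesen and Siudeja settled the triangle case \cite{LS} and stated the
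general conjecture \cite[Conjecture~6.36]{LSH}. Endo and Osting \cite{EO}
treated convex quadrilaterals, and Dong and Wang \cite{DW} treated
pentagons. Luo and Xie \cite{LX} used certified computations for
$5\le N\le32$ and uniform estimates for $N\ge33$. Wang \cite{Wa} found an
independent proof with displayed estimates in place of computer checks; its
uniform part starts at $N=12$. Both proofs exclude reflex vertices by a
separate argument. They then localize a convex competitor and transplant the
regular eigenfunction to a fan of triangles, each of which has three
parameters.

We keep their idea of transplanting sector by sector so that the linear
terms cancel. Lemmas~\ref{weight} and~\ref{eigen} and the bound
\eqref{profile} are variants of estimates in \cite{LX}, and we prove them
here. Sector decompositions of this kind go back to Solynin's work on the
conformal radius \cite{So}. For the Steklov problem, Cheng and Zhang
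\cite{CZ} bounded the deficit through the gaps between prevertices, using
harmonic extensions to half-strips. Proposition~\ref{local} is close to
that argument.

Our sectors lie in the unit disk. If $f:\DD\to P$ is conformal, then
\[
 \Re\int_\DD\overline{f'}\,\partial_zV\,dA=0
\]
for every field $V$ whose boundary values are parallel to the corresponding
sides. This is the classical stationarity of the Dirichlet integral under
sliding of the boundary values \cite{Co}. It is linear in $f'$ and holds
without convexity. The Rayleigh inequality is quadratic in $f'$, so
completing a square eliminates $f'$. There remain the opening of each
sector and the tilt $\delta$ of its side, and the tilt enters only through
$\sin^2\delta$. Section~\ref{arcs} uses an explicit $V$ to bound the
openings. Section~\ref{comparison} uses a field $V$ from the regular
polygon to finish the proof.

Besides Szeg\H{o}'s inequality, we use the Schwarz--Christoffel formula,
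Courant's nodal theorem, the Faber--Krahn inequality, and two standard
regularity facts \cite{Gr}. Neumann eigenfunctions of a polygon are
continuous up to the boundary. On a convex polygon, a weak Neumann solution
of $\Delta\chi\in L^2$ belongs to $H^2$.

\section{The regular polygon in conformal coordinates}

We compare the first eigenfunction of $R_N$ with that of the disk. We then
construct a tangent field from its modulus. From now on $N\ge33$.

Write $z=re^{i\theta}$, $t=r^2$, $\partial=\partial/\partial z$, and
\[
 \av u=\frac1\pi\int_\DD u\,dA,\qquad (u,v)=\Re\av{u\bar v},\qquad
 \|u\|^2=(u,u).
\]
Let $u^\sharp$ be $u$ minus its mean on each circle $|z|=r$. Put
$\alpha=\pi/N$ and $D=\{z\in\DD:|\theta|<\alpha\}$. A function is
\emph{periodic} if rotation by $2\alpha$ preserves it, and functions on $D$
are extended periodically. It is \emph{symmetric} if
$u(\bar z)=\overline{u(z)}$. For symmetric $u,v$ we have $(u,iv)=0$.

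The first two positive zeros of $J_1'$ satisfy
$3.389<x:=(j'_{1,1})^2<3.39$ and $(j'_{1,2})^2>28$. Put
\[
 a=\frac1x,\qquad d=1-a,\qquad
 \varphi(r)=\frac{J_1(\sqrt x\,r)}{J_1(\sqrt x)}.
\]
Then $0\le\varphi\le1$, $\av{\varphi^2}=d$ and
$\|\nabla(\varphi e^{i\theta})\|^2=xd$. As a function of $t$, the quotient
$\varphi/r$ has value $1$ and slope $-1/2$ at $t=1$. It is convex, since its
second derivative is a positive multiple of $J_3(\sqrt x\,r)/r^3$. Hence
\begin{equation}\label{profile}
 1-\varphi^2\le1-\tfrac14t(3-t)^2=\tfrac14(1-t)^2(4-t)\le(1-t)^2.
\end{equation}

\subsection{The weight and the first eigenfunction}
Take $R_N=f_*(\DD)$, where $f_*(0)=0$ and
\[
 f_*'=h_*=(1+z^N)^{-2/N}=1+g .
\]
Put $w=|h_*|^2$, $S=\|g\|^2$, $S_0=4\zeta(3)N^{-3}$ and
$\lambda=\mu_1(R_N)$. Thus $|R_N|=\pi(1+S)$, and $\lambda\le x$ by
Szeg\H{o}'s inequality. The circular means of $w-1$ are nonnegative, and
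$\av{w-1}=S$.

\begin{lemma}\label{weight}
We have $S_0\le S\le(1+3N^{-2})S_0<1.35\cdot10^{-4}$ and
$\|w-1\|\le1.51\sqrt S$.
\end{lemma}

\begin{proof}
The circumradius of $R_N$ is $B(1/N,1-2/N)/N$. The area formula and the
series for $\log\Gamma$ give
\[
 \log(1+S)=\log\frac{\Gamma(1+\frac1N)^2\,\Gamma(1-\frac2N)}
 {\Gamma(1-\frac1N)^2\,\Gamma(1+\frac2N)}
 =\sum_{n=3,5,\ldots}\frac{(2^{n+1}-4)\zeta(n)}{nN^n},
\]
which implies the bounds on $S$. Since $(37/33)^6<2$, convexity gives
$(1+4y/N)^6\le1+y$ on $[0,1]$. The coefficient of $z^{nN}$ in $h_*^2$
therefore has modulus
\[
 \frac4{Nn}\prod_{i<n}\Bigl(1+\frac4{Ni}\Bigr)\le\frac4Nn^{-5/6}.
\]
With $\zeta(8/3)<1.285$ we get
$\|w-1\|^2=\|h_*^2\|^2-1-2S\le16\zeta(\frac83)N^{-3}-2S\le2.28S$.
\end{proof}

\begin{lemma}\label{eigen}
Some complex first eigenfunction of $R_N$ has pullback $e^{i\theta}Z$,
where $Z$ is periodic and symmetric and
\begin{equation}\label{Z}
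 \sup|Z-\varphi|\le4.7S,\qquad
 N\|Z^\sharp\|\le\|Z_\theta/r\|\le5.5\sqrt S/N.
\end{equation}
Moreover,
\begin{equation}\label{c0}
 c_0:=\frac{xd}{\lambda(1+S)}\le d+aS_0(1+32.3N^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The rotation class.}
A real first eigenfunction $u$ takes both signs on the boundary. Otherwise
$u^+$ or $u^-$ lies in $H_0^1$, and $\mu_1$ is at least the first Dirichlet
eigenvalue. The inequalities of Faber--Krahn and Szeg\H{o} exclude this.
The sets $\{\pm u>0\}$ are connected, so the trace changes sign exactly
twice.

The complex eigenspace splits into classes whose pullbacks satisfy
$U(e^{2i\alpha}z)=e^{2ij\alpha}U(z)$. For $j\equiv0\pmod N$, a nonzero real
or imaginary part has a periodic trace. For $j\not\equiv0,\pm1$, its trace
is orthogonal to $1,\cos\theta,\sin\theta$. Both cases force at least four
sign changes. After conjugation, $j=1$. One of
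$U+\overline{U(\bar z)}$ and $i(U-\overline{U(\bar z)})$ is nonzero, and
both are symmetric.

\emph{Step 2. Nonradial modes.}
Write $Z=\gamma\varphi+\sum_{n\in\mathbb Z}E_n(r)e^{inN\theta}$ with
$\gamma,E_n$ real and $(E_0,\varphi)=0$. Put
\[
 M=\sup|Z|,\qquad \Psi=\lambda(w-1)Z=\sum_n\Psi_ne^{inN\theta},\qquad
 \|\Psi\|\le5.12M\sqrt S.
\]
For $m=|1+nN|$ and $\mathcal E_n=\|E_n'\|^2+m^2\|E_n/r\|^2$, the weak
equation and Cauchy--Schwarz give
\[
 \mathcal E_n-\lambda\|E_n\|^2=(\Psi_n,E_n),\qquad
 \sup E_n^2\le2\int_0^1|E_nE_n'|\,dr\le\frac{\mathcal E_n}{2m}.
\]
For $n\ne0$ we have $m\ge\frac{32}{33}|n|N$. Consequently
\[
 \sqrt{\mathcal E_n}\le\frac{m\|\Psi_n\|}{m^2-\lambda}
 \le\frac{1.035\|\Psi_n\|}{|n|N},\qquad
 \sup|E_n|\le\frac{0.744\|\Psi_n\|}{(|n|N)^{3/2}}.
\]
Summation yields $N\|Z^\sharp\|\le\|Z_\theta/r\|\le5.47M\sqrt S/N$ and
$\sup|Z^\sharp|\le0.744\sqrt{S_0/2}\,\|\Psi\|\le2.7MS$.

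\emph{Step 3. The radial mode.}
Since $\mathcal E_0\ge28\|E_0\|^2$,
\[
 2(1-\lambda/28)\sup E_0^2\le(\Psi,E_0)
 \le\lambda\bigl(MS+\|w-1\|\,\|Z^\sharp\|\bigr)\sup|E_0|.
\]
Thus $\sup|E_0|\le1.95MS$ and $\sup|Z-\gamma\varphi|\le4.65MS<M$. Hence
$\gamma\ne0$. Normalizing $\gamma=1$ gives $M<1.001$ and \eqref{Z}.
Finally, test the equation with $\varphi e^{i\theta}$:
\[
 \frac{xd}\lambda=d+\av{(w-1)\varphi Z}
 \le d+S(1+2S)+\|w-1\|\,\|Z^\sharp\|\le d+S+\frac{8.6S}{N^2}.
\]
This gives $c_0-d\le aS(1+29.2N^{-2})$, and \eqref{c0} follows from
Lemma~\ref{weight}.
\end{proof}

\subsection{A tangent field}
Set
\[
 c=\frac{\av{w|Z|^2}}{1+S},\qquad\kappa=|Z|^2-c,\qquad q=a\sqrt S .
\]
Then $\av{\kappa w}=0$ and $\|\nabla(e^{i\theta}Z)\|^2=\lambda(1+S)c$. By
\eqref{Z}, we have $\bigl||Z|^2-\varphi^2\bigr|\le9.5S$ and hence
$|c-d|\le10.5S$. With \eqref{profile} this gives
\begin{equation}\label{kappa}
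 |\kappa-a|\le(1-t)^2+0.0027 .
\end{equation}

\begin{lemma}\label{field}
There are a real function $b=\sum_{n\ge1}\beta_nr^{nN}\sin nN\theta$ and a
periodic symmetric function $A$, with $e^{i\theta}A\in H^1_0(\DD)$, such
that on $D$
\begin{equation}\label{split}
 \kappa h_*=\partial(e^{i\theta}A)+K,\qquad K=\partial(ib)=G/z,\qquad
 G=\tfrac12(b_\theta+irb_r).
\end{equation}
They satisfy
\begin{equation}\label{fieldbounds}
 \begin{gathered}
 -\av K\ge0.94aS,\qquad\|K\|\le1.07q,\qquad
 \tfrac12\|A_\theta/r\|\le0.171q,\\
 \Bigl(\frac1{2\alpha}\int_{-\alpha}^\alpha
 b(e^{i\theta})^2d\theta\Bigr)^{1/2}\le0.7NaS.
 \end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Construction.}
As $\av{\kappa w}=0$, the Neumann problem
$\Delta\chi=2\kappa\circ f_*^{-1}$ has a solution $\chi\in H^2(R_N)$. It has
the symmetries of $R_N$. The field $V=(2\bar\partial\chi)\circ f_*$ lies in
$H^1(\DD)$ and satisfies $\partial V=\kappa h_*$. It is radial on the two
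rays bounding $D$ and purely imaginary on the arc of $D$. Its circular means
vanish, so $V/r\in L^2$.

Let $b$ be the harmonic function on $D$ with the same trace as
$\Im(e^{-i\theta}V)/\cos\theta$. It is odd in $\theta$ and vanishes on the
rays, so it has the stated form. On the arc, $V=ib$. Taking
$A=e^{-i\theta}(V-ib)$ on $D$ gives \eqref{split}.

\emph{Step 2. The source.}
Write $(\kappa h_*)^\sharp=ag+F$, where
$F=((\kappa-a)g)^\sharp+\kappa^\sharp$. Termwise integration gives
$\|(1-t)^2g\|\le\sqrt{24S}/N^2$. By \eqref{Z} and \eqref{kappa},
\[
 \|F\|\le\bigl(\sqrt{24}N^{-2}+0.0027\bigr)\sqrt S+2.002\|Z^\sharp\|
 \le0.06q .
\]
The term $\partial(e^{i\theta}A)$ is orthogonal to all holomorphic functions
in $L^2$. Since $(\kappa h_*,h_*)=0$, it follows that
\[
 -\av K=-\av{\kappa h_*}=(\kappa h_*,g)=aS+(F,g)\in[0.94aS,\,1.06aS].
\]

\emph{Step 3. The norms.}
The function $G=\frac12\sum nN\beta_nz^{nN}$ is holomorphic in $\DD$. On $D$
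we have $K-G=(1-z)K$ and $|1-z|^2\le(1-r)^2+\alpha^2$. Therefore
\[
 \|K-G\|^2\le(\tfrac12+\pi^2)N^{-2}\|K\|^2\le(0.098\|K\|)^2 .
\]
The holomorphic projections of $K$ and $\kappa h_*$ coincide. Thus
\[
 \|K\|^2\le\av K^2+(1.06q)^2+\|K-G\|^2,
\]
which gives $\|K\|\le1.07q$. Next,
\[
 \partial(e^{i\theta}A^\sharp)=(ag-G)+F-(K-G)^\sharp .
\]
The left side is orthogonal to $ag-G$, so its norm is at most
$\|F\|+\|K-G\|\le0.165q$. On $H^1_0$ we have
$\|\nabla u\|=2\|\partial u\|$. Comparing angular frequencies,
\[
 \tfrac12\|A_\theta/r\|\le\frac N{N-1}\|\partial(e^{i\theta}A^\sharp)\|
 \le0.171q .
\]
The last bound follows from $\frac12\sum\beta_n^2\le2\|K\|^2/N$ and
$\sqrt S>2.19N^{-3/2}$.
\end{proof}

\section{Conformal sectors and their openings}\label{arcs}

We stretch the regular eigenfunction to fit the prevertices of $P$. If
$\Phi(P)\ge\Phi(R_N)$, every stretching factor lies between $1/3$ and $3/2$.

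\subsection{Stretching and centering}
Mark $N$ points of $\partial P$, among them all the vertices. For a
conformal map $f:\DD\to P$, their preimages divide the circle into arcs
\[
 I_j=\{e^{i\vartheta}:|\vartheta-\vartheta_j|\le k_j\alpha\},\qquad
 \sum_{j=1}^Nk_j=N.
\]
Each $f(I_j)$ is a segment. Write its outward normal as
$e^{i(\vartheta_j+\delta_j)}$. For a periodic $u$ define
\[
 \tilde u(re^{i(\vartheta_j+k_j\theta)})=u(re^{i\theta})\qquad
 (|\theta|\le\alpha).
\]
This operation preserves circular means. More generally, if a function
$u_j$ on $D$ is used on the $j$th sector, the resulting function has mean
$N^{-1}\sum_jk_j\av{u_j}$. Our trial is $W=e^{i\vartheta}\tilde Z$. On the
$j$th sector, $|\nabla W|^2=|Z_r|^2+|iZ+Z_\theta/k_j|^2/r^2$. Summing gives
\begin{equation}\label{energy}
 \|\nabla W\|^2=\lambda(1+S)c+
 \frac{\|Z_\theta/r\|^2}N\sum_j\frac{(k_j-1)^2}{k_j}.
\end{equation}
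The next lemma is Szeg\H{o}'s centering argument.

\begin{lemma}\label{center}
The map $f$ can be chosen so that $\av{|f'|^2W}=0$.
\end{lemma}

\begin{proof}
Fix one map $f_0$. For $\xi\in\DD$ put $T_\xi(z)=(z-\xi)/(1-\bar\xi z)$, and
let $W_\xi$ be the trial belonging to $f_0\circ T_\xi^{-1}$. The function
\[
 C(\xi)=\av{|f_0'|^2\,W_\xi\circ T_\xi}/\|f_0'\|^2
\]
is continuous on $\DD$. By \eqref{Z} and dominated convergence,
$\limsup_{|\xi|\to1}|C(\xi)+\xi|\le4.7S<1$. Brouwer's theorem gives a zero
of $C$.
\end{proof}

Fix this map and apply a similarity to $P$ so that $f'(0)=1$. Write
\[
 h=f'=\sum_{m\ge1}h_mz^{m-1},\qquad h_1=1,\qquad |P|=\pi\|h\|^2 .
\]
Call $V\in H^1(\DD;\mathbb C)$ \emph{tangent} if its trace on each $I_j$
takes values in $ie^{i(\vartheta_j+\delta_j)}\mathbb R$.

\begin{lemma}\label{tangent}
Every tangent field satisfies $(h,\partial V)=0$.
\end{lemma}

\begin{proof}
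The field $X=V\circ f^{-1}$ lies in $H^1(P)$ and has zero normal trace.
Since $2\Re(\bar h\,\partial V)=|h|^2(\operatorname{div}X)\circ f$, the
divergence theorem applies.
\end{proof}

\subsection{Bounds for the openings}
On the sector $|\vartheta|<\pi\ell$, where $0<\ell\le1/10$, put
\begin{equation}\label{modes}
 v_o=\sum_{n\ge1}\frac{(-1)^{n+1}}{n^2}r^{n/\ell}\sin\frac{n\vartheta}\ell,
 \qquad v_e=r^{1/(2\ell)}\cos\frac\vartheta{2\ell}.
\end{equation}
Both vanish on the rays, and we extend them by zero to $\DD$. Termwise
integration gives
\begin{equation}\label{integrals}
 \begin{aligned}
 \|\partial v_o\|^2&=\frac{\zeta(3)}4,&
 B_o&:=\frac1\pi\int_{r=1}v_o\sin\vartheta\,d\vartheta
 \ge\frac{2\zeta(3)\ell\sin\pi\ell}\pi,\\
 \|\partial v_e\|^2&=\frac18,&
 B_e&:=\frac1\pi\int_{r=1}v_e\cos\vartheta\,d\vartheta
 \ge\frac{4\ell\cos\pi\ell}\pi .
 \end{aligned}
\end{equation}
For $V\in H^1(\DD)$, let $V_m$ be the Fourier coefficients of its trace. By
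Stokes' theorem and Bessel's inequality,
\begin{equation}\label{stokes}
 V_m=\av{\bar z^{m-1}\partial V}\quad(m\ge1),\qquad
 \sum_{m\ge1}m|V_m|^2\le\|\partial V\|^2 .
\end{equation}

\begin{proposition}\label{local}
If $\Phi(P)\ge\Phi(R_N)$, then $\|h\|^2<1.001$ and $1/3<k_j<3/2$ for all
$j$.
\end{proposition}

\begin{proof}
\emph{Step 1. The disk trial.}
The hypothesis says that
\begin{equation}\label{hyp}
 \mu_1(P)\|h\|^2\ge\lambda(1+S).
\end{equation}
Put $\epsilon=4.7S$. Lemma~\ref{center}, \eqref{Z} and the bound
$\av{\bigl||h|^2-1\bigr|}\le2\|h\|\,\|h-1\|$ give
\[
 \bigl|\av{|h|^2\varphi e^{i\vartheta}}\bigr|
 =\bigl|\av{|h|^2e^{i\vartheta}(\tilde Z-\varphi)}\bigr|
 \le\|h\|\bigl(2\epsilon\|h-1\|+\|Z^\sharp\|\bigr).
\]
Use $\varphi e^{i\vartheta}$ minus its mean over $P$ in the Rayleigh
quotient. By \eqref{hyp},
\[
 \av{(\varphi^2-c_0)|h|^2}\le8\epsilon^2\|h-1\|^2+2\|Z^\sharp\|^2 .
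\]
Expand in $h_m$ and apply \eqref{profile}, \eqref{Z} and \eqref{c0}:
\[
 \sum_{m\ge2}\Bigl(1-c_0-8\epsilon^2-\frac2{(m+1)(m+2)}\Bigr)
 \frac{|h_m|^2}m\le aS_0(1+32.5N^{-2}).
\]
Here $1-c_0-8\epsilon^2\ge a(1-0.2N^{-2})>2/6.8$, and
$(m+1)(m+2)\ge m^2+6.8$. Thus
\begin{equation}\label{budget}
 \sum_{m\ge2}\frac{|h_m|^2}{\omega_m}\le S_0(1+33N^{-2}),\qquad
 \omega_m=m+\frac{6.8}m .
\end{equation}
In particular, $\|h\|^2<1.001$.

\emph{Step 2. Explicit tangent fields.}
For a tangent field, Lemma~\ref{tangent} and \eqref{stokes} give
$\Re V_1=-\Re\sum_{m\ge2}\bar h_mV_m$. Hence
\begin{equation}\label{dual}
 \sum_{m\ge2}\frac{|h_m|^2}{\omega_m}
 \ge2\Re V_1-\sum_{m\ge2}\omega_m|V_m|^2 .
\end{equation}
Take disjoint arcs, each contained in some $I_j$ and of length $2\pi\ell$
with its own $\ell\le1/10$. Center \eqref{modes} on each arc. Let $\nu$ be
the normal of the corresponding side, and let $\delta$ be the angle from the
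midpoint of the arc to $\nu$. With real numbers $s,s'$ for each arc, put
\[
 V^o=\sum i\nu sv_o,\qquad V^e=\sum i\nu s'v_e,\qquad V=V^o+V^e .
\]
Then $2\Re V_1=\sum(sB_o\cos\delta-s'B_e\sin\delta)$, and
$\|\partial V\|^2=\|\partial V^o\|^2+\|\partial V^e\|^2$ by parity.

On each arc, $v_o$ has a primitive $y$ that vanishes at both ends. Extend
$y$ harmonically to the sector with zero values on the rays. The angular
frequencies of $y$ are at least $1/(2\ell)$, and those of $v_o$ are at least
$1/\ell$. So
\[
 \int|\nabla y|^2dA\le2\ell\int_{r=1}v_o^2\,d\vartheta
 \le2\ell^2\int|\nabla v_o|^2dA .
\]
Applying \eqref{stokes} to $\sum i\nu sy$ gives
$\sum_{m\ge2}|V^o_m|^2/m\le\sum2\ell^2s^2\|\partial v_o\|^2$. Also
$\sum_{m\ge2}|V^e_m|^2/m\le\frac14\|\partial V^e\|^2$ and
$|V_m|^2\le\frac98|V^o_m|^2+9|V^e_m|^2$. Therefore
\[
 \sum_{m\ge2}\omega_m|V_m|^2
 \le\sum\Bigl[\frac{\zeta(3)}4(1+15.3\ell^2)s^2+\frac{16.3}8s'^2\Bigr].
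\]
For the best $s,s'$, the contribution of one arc to \eqref{dual} is at least
\[
 \frac{B_o^2\cos^2\delta}{\zeta(3)(1+15.3\ell^2)}
 +\frac{2B_e^2\sin^2\delta}{16.3}
 \ge4\zeta(3)\ell^4(1-18.6\ell^2)\cos^2\delta+0.17\ell^2\sin^2\delta .
\]
Since $0.17\ell^2\ge4\zeta(3)\ell^4$, the bound \eqref{budget} implies
\begin{equation}\label{gaps}
 \sum\ell^4(1-18.6\ell^2)\le N^{-3}(1+33N^{-2}).
\end{equation}

\emph{Step 3. Convexity in the opening.}
A single arc with $\ell=1/10$ violates \eqref{gaps}. Hence $k_j<N/10$ for
all $j$, and we may use the arcs $I_j$ themselves, with $\ell=k_j/N$. The
function
\[
 \psi(k)=k^4-4k+3-18.6N^{-2}(k^6-6k+5)
\]
is convex on $[0,N/10]$, and $\psi(1)=\psi'(1)=0$. From $\sum k_j=N$ and
\eqref{gaps} we get $\sum_j\psi(k_j)\le51.6/N<1.6$. Since $\psi(1/3)>1.6$
and $\psi(3/2)>1.9$, the proof is complete.
\end{proof}

\section{The sector inequality and the case of equality}\label{comparison}

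We stretch $h_*$ and the field of Lemma~\ref{field}. Completing a square
then reduces Theorem~\ref{main} to one inequality on $D$.

\subsection{Coercivity}
Put $p=\widetilde{h_*}$ and $e=h-p$. The weight $\tilde\kappa$ is negative
near the origin, but $e$ is close enough to holomorphic to compensate.

\begin{lemma}\label{coercive}
With $\sigma=a/2.35$ and
$\eta^2=(0.076q)^2N^{-1}\sum_jk_j(k_j-1)^2$,
\[
 \av{\tilde\kappa|e|^2}\ge\sigma\|e\|^2-2\eta\|e\| .
\]
\end{lemma}

\begin{proof}
Let $g_+=(1-r^N)^{-2/N}-1$. Then $|g|\le g_+$, and $g=g_+$ on the rays of
$D$. Define $\rho=(k_j-1)(\tilde g-g_+)$ on the $j$th sector. This function
is continuous, and $r\partial_rp=-i\partial_\vartheta(p+\rho)$. The angular
Fourier coefficients, as functions of $t$, thus satisfy
\[
 e_0=0,\qquad 2te_m'=m(e_m-\rho_m).
\]
Put $u=1-t$ and
\[
 l_m=\frac m{m+3}\Bigl(u^2+\frac{2u}{m+2}\Bigr)\quad(m\ge1),\qquad
 l_m=\frac{u^2}t\quad(m\le-1).
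\]
Then $0\le l_m\le L:=u/5+u^2/t$. Integrating $(tl_m|e_m|^2)'$ over $(0,1)$
gives
\[
 \int_0^1\Bigl(l_m+\frac{(tl_m)'}m\Bigr)|e_m|^2dt
 =\Re\int_0^1l_m\bar e_m\rho_m\,dt .
\]
The boundary terms vanish because $e_m(0)=0$ and $e_m\in L^2$. The weight on
the left equals $u^2-\frac2{(m+2)(m+3)}$ for $m\ge1$ and is at least $u^2$
for $m\le-1$. Summing over $m$,
\[
 \av{u^2|e|^2}\le\tfrac16\|e\|^2+\|e\|\,\|L\rho\| .
\]
By \eqref{kappa} and $a-\frac16-0.0027>\sigma$, it remains to show that
$\|L\rho\|\le2\eta$. Since $|\rho|\le2|k_j-1|g_+$, it suffices to bound
$\|Lg_+\|$. We have
\[
 g_+\le\frac2N\,\frac{r^N}{1-r^N}\le\frac2N\,\frac{r^{N/2}}{\log r^{-N}}
 \le\frac{4t^{N/4}}{N^2u},
\]
and so
\[
 \|Lg_+\|\le\frac4{N^2}\sqrt{\frac2N}
 \Bigl(\frac15+\sqrt{\frac8{N^2-4}}\Bigr)\le0.076q.\qedhere
\]
\end{proof}

\subsection{The inequality on one sector}
Let $1/3\le k\le3/2$, and take $v_e$ from \eqref{modes} with $\ell=k/N$. On
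$D$ define the symmetric functions
\[
 \begin{aligned}
 K_k&=\frac{e^{-ik\theta}}r(\Re G+ik\Im G),&
 Q_k&=K_k-K+\frac{i(k-1)}{2kr}A_\theta,\\
 \Xi_k(re^{i\theta})&=(\partial v_e)(re^{ik\theta}),&
 \Theta_k&=K_k+25aS\,\Xi_k .
 \end{aligned}
\]
For $\delta\in\mathbb R$ put
$Q_{k,\delta}=Q_k+ie^{i\delta}\sin\delta\,\Theta_k$. In particular,
$Q_{1,\delta}=0$ when $\sin\delta=0$.

\begin{lemma}\label{sector}
There is a constant $c_1$, independent of $k$ and $\delta$, such that
\begin{multline*}
 -\frac{2k}{aS}(h_*,Q_{k,\delta})-\frac{2.54k}{q^2}\|Q_{k,\delta}\|^2\\
 \ge c_1(k-1)+\Bigl(0.3+0.19k+\frac{0.03}k\Bigr)(k-1)^2+4k\sin^2\delta .
\end{multline*}
\end{lemma}

\begin{proof}
Since $Q_{k,\delta}=Q_k-\sin^2\delta\,\Theta_k+i\sin\delta\cos\delta\,\Theta_k$,
symmetry gives
\begin{equation}\label{parity}
 \begin{aligned}
 (h_*,Q_{k,\delta})&=(h_*,Q_k)-\sin^2\delta\,(h_*,\Theta_k),\\
 \|Q_{k,\delta}\|^2&=\cos^2\delta\,\|Q_k\|^2+\sin^2\delta\,\|Q_k-\Theta_k\|^2.
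 \end{aligned}
\end{equation}

\emph{Step 1. The opening.}
Let $[\,\cdot\,]$ denote the mean over the arc of $D$. The function $K_k$
is the value at $re^{ik\theta}$ of $\partial(ik\tilde b)$, where
$\tilde b(re^{ik\theta})=b(re^{i\theta})$. So \eqref{stokes} gives
$\av{K_k}=k[b\sin k\theta]$. Put
\[
 J(k)=-k(h_*,K_k)=-k^2[b\sin k\theta]-(g,kK_k).
\]
Taylor's inequalities give
$|\partial_k^2(k^2\sin k\theta)-6k\sin\theta|\le7.5k|\theta|^3$. By
\eqref{fieldbounds},
\[
 -\partial_k^2\bigl(k^2[b\sin k\theta]\bigr)
 \ge\bigl(6\cdot0.94-7.5\cdot0.7N\alpha^3/\sqrt7\bigr)kaS\ge5.58kaS .
\]
Since $\|\Re G/r\|=\|\Im G/r\|=\|K\|/\sqrt2$, we also have
\[
 \|\partial_k^2(kK_k)\|\le\frac{\|K\|}{\sqrt2}
 \Bigl(2+2\alpha\sqrt{1+4k^2}+\alpha^2k\sqrt{1+k^2}\Bigr)\le2q .
\]
Thus $J''(k)\ge(5.58k-2)aS$. The function $-2k(h_*,Q_k)$ vanishes at $k=1$
and differs from $2J(k)$ by an affine function. Integrating twice from
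$k=1$,
\[
 -\frac{2k}{aS}(h_*,Q_k)\ge c_1(k-1)+(1.86k+1.72)(k-1)^2 .
\]
Next, $K_k-K=i(k-1)e^{-ik\theta}\Im G/r+(e^{-i(k-1)\theta}-1)K$, so
\[
 \|Q_k\|\le|k-1|(0.86+0.171/k)\,q .
\]
The terms without $\sin^2\delta$ therefore obey the claimed bound, because
\begin{multline*}
 1.86k+1.72-2.54k\Bigl(0.86+\frac{0.171}k\Bigr)^2-0.19k-\frac{0.03}k\\
 \ge0.97-0.21k-\frac{0.105}k>0.3 .
\end{multline*}

\emph{Step 2. The tilt.}
By \eqref{integrals} and Lemma~\ref{weight},
\[
 \av{\Xi_k}=\frac{NB_e}{2k}\ge\frac2\pi\cos k\alpha>0.63,\qquad
 \sqrt S\,\|\Xi_k\|=\sqrt{\frac{NS}{8k}}<0.041 .
\]
Hence $(h_*,\Xi_k)>0.58$. By \eqref{fieldbounds},
\[
 \begin{aligned}
 |(h_*,K_k)|&\le\Bigl(\frac{0.7\pi k^2}{\sqrt3}
 +1.07\sqrt{\frac{1+k^2}2}\Bigr)aS\le4.25aS,\\
 \|Q_k-\Theta_k\|&\le(1.07+2\cdot0.171+25\cdot0.041)\,q\le2.5q .
 \end{aligned}
\]
In the second line the terms $K_k$ have cancelled. Use $\cos^2\delta\le1$
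in \eqref{parity}. The coefficient of $k\sin^2\delta$ is then at least
$2(25\cdot0.58-4.25)-2.54\cdot2.5^2>4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Phi(P)\ge\Phi(R_N)$, and choose $f$ as in
Section~\ref{arcs}. By Proposition~\ref{local}, all $k_j$ lie in
$(1/3,3/2)$.

\emph{Step 1. The upper bound.}
The trial $W$ has mean zero on $P$. By \eqref{c0}, we have
$[\lambda(1+S)]^{-1}=ac_0/d<1.001a$. The Rayleigh inequality, with
\eqref{hyp}, \eqref{energy} and \eqref{Z}, gives
\begin{equation}\label{upper}
 \av{\tilde\kappa|h|^2}
 \le\|h\|^2\Bigl(\frac{\|\nabla W\|^2}{\lambda(1+S)}-c\Bigr)
 \le\frac{0.03aS}N\sum_j\frac{(k_j-1)^2}{k_j}.
\end{equation}

\emph{Step 2. The lower bound.}
On the $j$th sector, center $v_e$ at $\vartheta_j$ with $\ell=k_j/N$, and put
\[
 V=e^{i\vartheta}\tilde A+ie^{i(\vartheta_j+\delta_j)}
 \bigl(k_j\cos\delta_j\,\tilde b+25aS\sin\delta_j\,v_e\bigr).
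\]
The first term belongs to $H^1_0(\DD)$, and the second vanishes on the rays.
Thus $V$ is tangent. By \eqref{split} and
$e^{i\delta}\cos\delta=1+ie^{i\delta}\sin\delta$, the residual
$Q=\partial V-\tilde\kappa p$ satisfies
\[
 Q(re^{i(\vartheta_j+k_j\theta)})=Q_{k_j,\delta_j}(re^{i\theta}).
\]
We have $\av{\tilde\kappa|p|^2}=\av{\kappa w}=0$, and Lemma~\ref{tangent}
gives $(h,\tilde\kappa p)=-(h,Q)$. Hence, by Lemma~\ref{coercive},
\begin{equation}\label{square}
 \begin{aligned}
 \av{\tilde\kappa|h|^2}&=\av{\tilde\kappa|e|^2}-2(e,Q)-2(p,Q)\\
 &\ge\sigma\|e\|^2-2(\|Q\|+\eta)\|e\|-2(p,Q).
 \end{aligned}
\end{equation}
Complete the square in $\|e\|$, and use
$(\|Q\|+\eta)^2\le1.08\|Q\|^2+13.5\eta^2$ and $q^2/\sigma=2.35aS$:
\[
 \frac{N\av{\tilde\kappa|h|^2}}{aS}\ge\sum_jk_j\Bigl[
 -\frac{2(h_*,Q_{k_j,\delta_j})}{aS}
 -\frac{2.54\|Q_{k_j,\delta_j}\|^2}{q^2}-0.19(k_j-1)^2\Bigr].
\]

\emph{Step 3. Rigidity.}
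Apply Lemma~\ref{sector}. The linear terms cancel because
$\sum_j(k_j-1)=0$, and comparison with \eqref{upper} leaves
\[
 \sum_j\bigl[0.3(k_j-1)^2+4k_j\sin^2\delta_j\bigr]\le0 .
\]
So $k_j=1$ and $\sin\delta_j=0$ for all $j$. Then $Q=0$ and $\eta=0$, and
\eqref{upper} and \eqref{square} force $e=0$. Thus
$f'(z)=h_*(e^{-i\vartheta_1}z)$, and $P$ is similar to $R_N$. The last
assertion of the theorem is the case $P=R_{N-1}$.
\end{proof}

\end{document}
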